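\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist{nosep, leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem*{definition*}{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\gamma}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Inverse scattering from the symplectic form]{Inverse scattering for Dirac
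operators with compactly supported potentials from the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the massless Dirac operator on the line with a square integrable
potential of compact support. Korotyaev and Mokeev proved that the map from the
potential to the scattering coefficient $b$ is a homeomorphism onto a class of
Paley--Wiener functions. We give a short self-contained proof, which rests on one
identity: this map preserves the symplectic form. No Marchenko equation or
Riemann--Hilbert problem is solved. We also obtain:

1) explicit Lipschitz bounds for the map and its inverse on bounded sets,

2) their characterizations in terms of resonances and of reflection coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\g>0$. This paper concerns the inverse scattering problem for the Dirac, or
Zakharov--Shabat, operator
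$$
  Hy=-i\sigma_3y'+i\sigma_3Qy,\qquad
  \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},
$$
acting in $L^2(\R,\C^2)$. The potential $q$ lies in $L^2(0,\g)$ and is extended
by zero. We are mainly interested in potentials that reach both ends of the
interval.

\begin{definition*}
$\cP$ consists of those $q\in L^2(\R)$ for which $\supp q$ has convex hull
$[0,\g]$. Its metric is $\rho_\cP(q_1,q_2)=\|q_1-q_2\|_{L^2(0,\g)}$.
\end{definition*}

For $k\in\C$, the Jost solutions $f^\pm(x,k)$ are the matrix solutions of
$$
  f'=Qf+ik\sigma_3f
$$
that equal $e^{ikx\sigma_3}$ for $x\ge\g$ and for $x\le0$, respectively. They are
related by the transition matrix:
$$
  f^+(x,k)=f^-(x,k)\begin{pmatrix}a&b_*\\ b&a_*\end{pmatrix}(k),
  \qquad\text{where}\quad g_*(k)=\ol{g(\bar k)}.
$$
The functions $a=a(\cdot,q)$ and $b=b(\cdot,q)$ are entire. The zeros of $a$ are
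the \emph{resonances}, and $r_+=-b_*/a$, $r_-=b/a$ are the \emph{reflection
coefficients}.

Korotyaev and Mokeev \cite{KM20} solved the inverse problem for $q\in\cP$,
extending the results of \cite{K05} on Schr\"odinger operators. Their main theorem
says that $q\mapsto b$ is a homeomorphism of $\cP$ onto the set of Fourier
transforms of functions from $\cP$. Their proof imports the inverse scattering
theorem for $q\in L^1(\R)\cap L^2(\R)$ from \cite{FHMP09}, constructs $a$ from $b$
by factorization in a Wiener algebra, and follows the supports through the
Gelfand--Levitan--Marchenko equations.

Our goal is a simpler proof of this theorem. It has three steps:
\begin{enumerate}[label=(\roman*)]
\item The iteration series shows that $q\mapsto b$ is smooth.
\item Differentiating one expression in $x$ shows that this map is symplectic.
Two substitutions in the resulting identity give an a priori bound for $q$ and a
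lower bound for the differential.
\item With these bounds, Newton's flow converges from every starting point.
This gives uniqueness, reconstruction, characterization and continuity together.
\end{enumerate}
The statement about supports needs no further estimate, because the same argument
works on each subinterval of $[0,\g]$. The tools are Plancherel's theorem,
Poisson's formula, the inverse function theorem and Picard's theorem. We never
construct $a$ from $b$, and we use no compactness argument and no earlier result
of inverse spectral theory.

Let us describe the related work and the origin of the ingredients. Besides the
Marchenko method, there is the half-line theory of Sylvester and Winebrenner
\cite{SW98} and Denisov \cite{D06}. Bessonov and Gubkin \cite{BG25} supplemented
it with explicit two-sided estimates in weighted $L^1$ norms, by means of Schur's
algorithm. In the focusing case, potentials with band-limited $b$ were described
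in \cite{SVPK19} through a Riemann--Hilbert problem. All these approaches invert
the map to a reflection coefficient or a Schur function, and reach $b$ only
through $a$.

The symplectic identity is classical for rapidly decaying potentials. It says
that $\log|a|$ and $\arg b$ are action-angle variables for the nonlinear
Schr\"odinger equation; see Zakharov and Manakov \cite{ZM74}, the book
\cite{FT07}, and Beals and Sattinger \cite{BS91}. The trace formula
\eqref{trace} is also classical \cite{FT07}. Solving an inverse problem by local
invertibility and a priori estimates is the direct method of Kargaev and
Korotyaev \cite{KK97}; see \cite{KZ25} for Zakharov--Shabat operators with
discrete spectrum. In the periodic problem, canonical relations are used to
invert the differential of the Birkhoff map \cite{GK14}. Our global inversion
lemma is a variant of the Hadamard--L\'evy theorem, and the flow in its proof is
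the one used in \cite{DGZ94}. Our contribution is the observation that the
symplectic identity supplies both estimates needed for global inversion, together
with a short derivation of this identity for $q\in L^2(0,\g)$.

\section{Main results}

We keep the normalization of \cite{KM20}:
$$
  (\cF g)(k)=\int_\R g(s)e^{2iks}\,ds,\qquad \hat b=\cF^{-1}b,\qquad
  \int_\R|\cF g|^2\,dk=\pi\|g\|^2,
$$
where $\|\cdot\|$ is the $L^2$ norm. We also put
$$
  M(R)=\sum_{n\ge0}\frac{(n+1)(\sqrt\g R)^n}{\sqrt{n!}},\qquad R\ge0 .
$$

\begin{definition*}
$\cB$ consists of the entire functions $b$ with $\hat b\in\cP$. Its metric is
$\rho_\cB(b_1,b_2)=\|\hat b_1-\hat b_2\|$.
\end{definition*}

Our main result contains \cite[Theorem 2.1]{KM20}.

\begin{theorem}\label{t1}
The map $q\mapsto\hat b(\cdot,q)$ is a bijection of $L^2(0,\g)$ onto itself, and
it preserves the convex hull of the support. If $b_j=b(\cdot,q_j)$ and
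$\|\hat b_j\|\le R$ for $j=1,2$, then
\begin{equation}\label{lip}
  M(R)^{-1}\|\hat b_1-\hat b_2\|\le\|q_1-q_2\|\le M(R)\|\hat b_1-\hat b_2\|.
\end{equation}
In particular, $q\mapsto b(\cdot,q)$ is a homeomorphism of $\cP$ onto $\cB$.
\end{theorem}

\begin{remark}
The proof also recovers $q$ from $b$, as the limit of the exponentially
convergent flow \eqref{flow} with $g=\hat b$.
\end{remark}

The other two characterizations in \cite{KM20}, Theorems 2.2 and 2.3 there,
follow from Theorem \ref{t1} and textbook function theory. To state them we need
more notation.

\begin{definition*}
$\cA$ consists of the functions $a=1+\cF h$ with $h\in\cP$ that have no zeros in
$\C_+$ and satisfy $0\le|a|^2-1\in L^1(\R)$.
\end{definition*}

Let $b\in\cB$ vanish to order $p\ge0$ at the origin. List its other zeros
$z_1,z_2,\dots$ with multiplicity, in order of increasing modulus. We break ties
by the real part and then by the imaginary part. Define
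$\xi(b)=(\xi_n)_{n\ge0}$ and the set $\Xi(B)$ by
$$
  \xi_0=\frac{b^{(p)}(0)}{|b^{(p)}(0)|},\qquad \xi_n=\sign\Im z_n\quad(n\ge1),
  \qquad \Xi(B)=\{\xi(b): b\in\cB,\ bb_*=B\}.
$$

\begin{theorem}\label{t2}
The map $q\mapsto\bigl(a(\cdot,q),\xi(b(\cdot,q))\bigr)$ is a bijection of $\cP$
onto the set of pairs $(a,\xi)$ with $a\in\cA$ and $\xi\in\Xi(aa_*-1)$.
Moreover, $\Xi(aa_*-1)\ne\emptyset$ for every $a\in\cA$.
\end{theorem}

\begin{definition*}
$\cR^+$ and $\cR^-$ consist of the quotients $-b_*/a$ and $b/a$, respectively,
where $a\in\cA$, $b\in\cB$ and $aa_*-bb_*=1$. Their metric is
$\|\hat r_1-\hat r_2\|_{L^1(\R)}+\|\hat r_1-\hat r_2\|_{L^2(\R)}$.
\end{definition*}

\begin{theorem}\label{t3}
For either sign, $q\mapsto r_\pm(\cdot,q)$ is a homeomorphism of $\cP$ onto
$\cR^\pm$.
\end{theorem}

\section{Preliminary}

\subsection{Notations}
We regard $X=L^2(0,\g)$ as a \emph{real} Banach space. For a closed interval
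$J\subset[0,\g]$, the subspace $X_J$ consists of the functions supported in $J$.
A prime means $\partial/\partial x$, and $D$ is the Fr\'echet derivative in $q$.
By $\cH$ we denote the Banach space of bounded continuous functions of
$(x,k)\in[0,\g]\times\ol{\C_+}$ that are analytic in $k\in\C_+$.

Let $U$ be bounded and continuous in $\ol{\C_+}$, harmonic in $\C_+$ and
integrable on $\R$. Poisson's formula and dominated convergence give
\begin{equation}\label{poisson}
  \lim_{y\to+\infty}yU(iy)
  =\lim_{y\to+\infty}\frac1\pi\int_\R\frac{y^2U(k)}{k^2+y^2}\,dk
  =\frac1\pi\int_\R U(k)\,dk .
\end{equation}

\subsection{Jost solutions}
Let $q\in X$, and write the first column of $f^+$ as $e^{ikx}(u,v)^\top$. Then
$a=u(0,\cdot)$, $b=v(0,\cdot)$, and
\begin{equation}\label{ode}
  u'=qv,\qquad v'=\bar qu-2ikv,\qquad u(\g,k)=1,\qquad v(\g,k)=0 .
\end{equation}
Equivalently,
\begin{equation}\label{int}
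  u=1-\int_x^\g qv\,dt,\qquad v=-\int_x^\g e^{2ik(t-x)}\bar qu\,dt .
\end{equation}
From \eqref{ode} we get $(|u|^2-|v|^2)'=-4|v|^2\Im k$. Hence, for $x\in[0,\g]$,
\begin{equation}\label{energy}
  |u|^2-|v|^2=1\quad(k\in\R),\qquad |u|\ge1\quad(k\in\ol{\C_+}).
\end{equation}

\begin{lemma}\label{series}
The maps $q\mapsto u$ and $q\mapsto v$ from $X$ to $\cH$ are smooth. There are
smooth maps $h,\Phi:X\to X$ such that $a=1+\cF h(q)$ and $b=\cF\Phi(q)$. For
$q,w\in X$ and $\alpha\in\R$ we have
\begin{equation}\label{phi}
  D\Phi(0)w=-\bar w,\qquad \|D\Phi(q)\|\le M(\|q\|),\qquad
  \Phi(e^{i\alpha}q)=e^{-i\alpha}\Phi(q).
\end{equation}
If $q\in X_J$, then $\Phi(q)\in X_J$ and $h(q)\in X_{[0,|J|]}$.
\end{lemma}

\begin{proof}
Iteration of \eqref{int} gives $u=1+T_2+T_4+\dots$ and $v=T_1+T_3+\dots$, where
$$
  T_n(x,k)=(-1)^n\int_{x<t_n<\dots<t_1<\g}
  e^{2iks}\,\bar q(t_1)q(t_2)\bar q(t_3)\cdots\,dt_1\cdots dt_n .
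$$
Here $s=t_1-t_2+\dots-t_n$ for even $n$, and $s=t_1-t_2+\dots+t_n-x$ for odd $n$.
In both cases $0\le s\le\g$. Replace the $n$ copies of $q$ by $q_1,\dots,q_n$,
so that $T_n$ becomes real $n$-linear. The Cauchy--Schwarz inequality on the
simplex bounds its norm in $\cH$ by $(\g^n/n!)^{1/2}\prod_j\|q_j\|$. For
$\Im k<0$ the bound acquires the factor $e^{2\g|\Im k|}$.

Now set $x=0$ and use $s$ in place of $t_1$ as a variable of integration. This
gives $T_n(0,\cdot)=\cF g_n$ with $g_n$ supported in $[0,\g]$. We have
$g_1=-\bar q_1$. For $n\ge2$, the function $g_n$ is an integral of truncated
translates of $\bar q_1$ over $0<t_n<\dots<t_2<\g$, with weight
$\pm q_2(t_2)\bar q_3(t_3)\cdots$. By the Minkowski and Cauchy--Schwarz
inequalities,
$$
  \|g_n\|\le\Bigl(\frac{\g^{n-1}}{(n-1)!}\Bigr)^{1/2}\prod_{j=1}^n\|q_j\| .
$$
Thus $u$, $v$, $h=g_2+g_4+\dots$ and $\Phi=g_1+g_3+\dots$ are power series in $q$
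with infinite radius of convergence. They are smooth, and termwise
differentiation gives the first two assertions in \eqref{phi}. The third holds
because each odd term contains $\bar q$ once more than $q$. Finally, at $x=0$ we
have $t_n\le s\le t_1$ for odd $n$ and $0\le s\le t_1-t_n$ for even $n$. This
gives the supports.
\end{proof}

\subsection{Global inversion}
The next lemma is a general fact of Hadamard--L\'evy type, cf.\ \cite{DGZ94}.

\begin{lemma}\label{inv}
Let $\Phi$ be a smooth map of a real Banach space $Y$ into itself, with
$D\Phi(0)$ invertible. Suppose that, for a positive increasing function $M$,
\begin{equation}\label{two}
  \|q\|\le\|\Phi(q)\|,\qquad \|w\|\le M(\|q\|)\,\|D\Phi(q)w\|
  \qquad\text{for all } q,w\in Y .
\end{equation}
Then $\Phi$ is a bijection, and $\|q_1-q_2\|\le M(R)\|\Phi(q_1)-\Phi(q_2)\|$
whenever $\|\Phi(q_1)\|,\|\Phi(q_2)\|\le R$.
\end{lemma}

\begin{proof}
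Fix $q$. The operators $L_t=D\Phi(tq)$, $0\le t\le1$, depend continuously on $t$.
If $L_t$ is invertible, then $\|L_t^{-1}\|\le M(\|q\|)$, so $L_s$ is invertible
whenever $\|L_s-L_t\|<1/M(\|q\|)$. Starting at $t=0$, we reach $t=1$ in finitely
many steps. Thus $D\Phi(q)$ is invertible for every $q$.

Fix $g\in Y$ and consider Newton's flow, whose vector field is smooth:
\begin{equation}\label{flow}
  \frac{d\varphi}{dt}=D\Phi(\varphi)^{-1}\bigl(g-\Phi(\varphi)\bigr),
  \qquad\varphi(0)=q .
\end{equation}
Along the solution, $\Phi(\varphi(t))=g+e^{-t}(\Phi(q)-g)$. If
$\|g\|,\|\Phi(q)\|\le R$, then \eqref{two} gives, for $t\ge0$,
$$
  \|\varphi(t)\|\le R,\qquad
  \Bigl\|\frac{d\varphi}{dt}\Bigr\|\le e^{-t}M(R)\|\Phi(q)-g\| .
$$
So $\varphi(t)$ has a limit at the right end of its maximal interval of
existence, and this end must be $+\infty$. The limit $\Psi(q)$ is attained
locally uniformly in $q$. Hence $\Psi$ is continuous, and
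$$
  \Phi(\Psi(q))=g,\qquad \|q-\Psi(q)\|\le M(R)\|\Phi(q)-g\| .
$$
The fibre $\Phi^{-1}(g)$ is discrete by the inverse function theorem, and $Y$ is
connected, so $\Psi$ is constant. But $\Psi$ fixes each point of the fibre.
Therefore the fibre is exactly one point, and the last inequality is the required
estimate.
\end{proof}

\section{The symplectic identity}

Fix $q,w_1,w_2\in X$, and let $\delta_j$ denote the derivative at $q$ in the
direction $w_j$. Thus $\delta_jq=w_j$ and $\delta_jb=\cF(D\Phi(q)w_j)$. Since the
derivatives are real, they commute with complex conjugation.

\begin{lemma}\label{sympl}
For all $q,w_1,w_2\in X$,
\begin{equation}\label{key}
  \Im\int_0^\g\bar w_1w_2\,dx
  =\frac1\pi\int_\R\frac{\Im\bigl(\delta_1b\;\ol{\delta_2b}\bigr)}{1+|b|^2}\,dk .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{series}, we have $\delta_ju,\delta_jv\in\cH$, and we may
differentiate \eqref{int}:
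\begin{equation}\label{dint}
  \delta_ju=-\int_x^\g(w_jv+q\,\delta_jv)\,dt,\qquad
  \delta_jv=-\int_x^\g e^{2ik(t-x)}(\bar w_ju+\bar q\,\delta_ju)\,dt .
\end{equation}
In particular, $\delta_jv$ is absolutely continuous in $x$, vanishes at $x=\g$,
and satisfies $(\delta_jv)'=\delta_j(\bar qu)-2ik\,\delta_jv$. We abbreviate
$df\wedge dg=\delta_1f\,\delta_2g-\delta_2f\,\delta_1g$ and put
$$
  F(k)=\int_0^\g d(q/u)\wedge dv\;dx,\qquad k\in\ol{\C_+}.
$$
Since $|u|\ge1$, the function $F$ is bounded and continuous in $\ol{\C_+}$ and
analytic in $\C_+$. We compute $\Im F$ on the real line and at $i\infty$.

Firstly, let $k$ be real and let $\Omega=|u|^{-2}\,dv\wedge d\bar v$. When we
differentiate $\Omega$ in $x$, the terms with $2ik$ cancel. Using
$(|u|^2)'=qv\bar u+\bar q\bar vu$, we obtain $\Omega'=G-\ol G$, where
$$
  G=\frac{dv\wedge d(q\bar u)}{|u|^2}-\frac{qv\bar u}{|u|^4}\,dv\wedge d\bar v
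   =\frac{dv\wedge dq}{u}+\frac{q}{u^2\bar u}\,dv\wedge(u\,d\bar u-v\,d\bar v).
$$
The identity $|u|^2-|v|^2=1$ gives $u\,d\bar u-v\,d\bar v=\bar v\,dv-\bar u\,du$.
As $dv\wedge dv=0$, this yields
$$
  G=\frac{dv\wedge dq}{u}-\frac{q}{u^2}\,dv\wedge du=-\,d(q/u)\wedge dv .
$$
Since $\Omega$ vanishes at $x=\g$, its value at $x=0$ is $2i\Im F$. That is,
\begin{equation}\label{real}
  \Im F=\frac{\Im\bigl(\delta_1b\;\ol{\delta_2b}\bigr)}{1+|b|^2}
  \qquad\text{on }\R .
\end{equation}
This function is integrable, because $\delta_jb\in L^2(\R)$.

Secondly, let $k=iy$ with $y\to+\infty$. The operators
$$
  (E_yg)(x)=2y\int_x^\g e^{-2y(t-x)}g(t)\,dt
$$
form an approximate identity: $\|E_y\|\le1$, and $E_yg\to g$ in $X$ for each
$g\in X$. The second equations in \eqref{int} and \eqref{dint} read
$$
  2y\,v=-E_y(\bar qu),\qquad 2y\,\delta_jv=-E_y(\bar w_ju+\bar q\,\delta_ju).
$$
Since $u$ and $\delta_ju$ are bounded, $v$ and $\delta_jv$ are $O(1/y)$ in $X$.
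The first equations then show that $u\to1$ and $\delta_ju\to0$ uniformly in $x$.
Consequently $2y\,\delta_jv\to-\bar w_j$ and $\delta_j(q/u)\to w_j$ in $X$, and
\begin{equation}\label{infty}
  2yF(iy)\to\int_0^\g(\bar w_1w_2-w_1\bar w_2)\,dx=2i\Im\int_0^\g\bar w_1w_2\,dx .
\end{equation}
Inserting \eqref{real} and \eqref{infty} into \eqref{poisson} with $U=\Im F$
proves \eqref{key}.
\end{proof}

\begin{corollary}\label{est}
For all $q,w\in X$ we have $\|w\|\le M(\|q\|)\|D\Phi(q)w\|$ and
\begin{equation}\label{trace}
  \|q\|^2=\frac1\pi\int_\R\log(1+|b|^2)\,dk\le\|\Phi(q)\|^2 .
\end{equation}
\end{corollary}

\begin{proof}
Take $w_1=w$ and $w_2=iw$ in \eqref{key}. By Plancherel's theorem and
\eqref{phi},
$$
  \|w\|^2\le\|D\Phi(q)w\|\,\|D\Phi(q)(iw)\|\le M(\|q\|)\,\|D\Phi(q)w\|\,\|w\| .
$$
Next, let $b_t=b(\cdot,tq)$, and apply \eqref{key} at the point $tq$ with
$w_1=q$ and $w_2=itq$. Then $\delta_1b=\partial_tb_t$, and $\delta_2b=-ib_t$ by
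the last formula in \eqref{phi}. Hence
$$
  t\|q\|^2=\frac1{2\pi}\int_\R\partial_t\log(1+|b_t|^2)\,dk .
$$
Integrate over $0\le t\le1$. Fubini's theorem applies, since $b_t$ and
$\partial_tb_t$ are bounded in $L^2(\R)$. As $b_0=0$, we get the equality in
\eqref{trace}. The inequality follows from $\log(1+|b|^2)\le|b|^2$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Let $J\subset[0,\g]$ be a closed interval. By Lemma \ref{series}, $\Phi$ maps
$X_J$ smoothly into itself, and its derivative $w\mapsto-\bar w$ at zero is
invertible on $X_J$. Corollary \ref{est} gives \eqref{two}. By Lemma \ref{inv},
$\Phi$ is a bijection of $X_J$ onto itself.

The case $J=[0,\g]$ shows that $\Phi$ is a bijection of $X$ and gives the right
inequality in \eqref{lip}. The left one follows from \eqref{phi} and the mean
value inequality, because $\|q_j\|\le R$ by \eqref{trace}. Since $\Phi$ is
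injective on $X$ and $\Phi(X_J)=X_J$, we have $q\in X_J$ if and only if
$\Phi(q)\in X_J$, for every $J$. So the supports of $q$ and of $\hat b=\Phi(q)$
have the same convex hull. In particular $\Phi(\cP)=\cP$, and \eqref{lip} gives
continuity in both directions.
\end{proof}

The remaining proofs use the following classical results.
\begin{enumerate}[label=(\roman*)]
\item Titchmarsh's theorem \cite[Theorem 4.3.3]{H90}: for compactly supported
$f,g\in L^1(\R)$, the convex hull of $\supp(f*g)$ is the sum of the convex hulls
of $\supp f$ and $\supp g$.
\item Akhiezer's theorem \cite[\S7.5]{B54}: an entire function of exponential
type at most $2\g$ that is bounded and nonnegative on $\R$ equals $\psi\psi_*$
for an entire function $\psi$ of exponential type at most $\g$.
\item Wiener's lemma: if $h\in L^1(\R)$ and $1+\cF h$ has no real zeros, then
$(1+\cF h)^{-1}=1+\cF g$ with $g\in L^1(\R)$. By continuity of inversion in a
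Banach algebra, $g$ depends continuously on $h$.
\end{enumerate}
We also use Hadamard's factorization and the Paley--Wiener theorem, and we write
$\tilde g(s)=\ol{g(-s)}$, so that $(\cF g)_*=\cF\tilde g$.

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Functions in $1+\cF X$ tend to $1$ as $k\to\infty$ in $\ol{\C_+}$. Applying the
maximum principle to $a_1/a_2$ and $a_2/a_1$, we obtain:
\begin{itemize}
\item[$(*)$] if $a_1,a_2\in1+\cF X$ have no zeros in $\ol{\C_+}$ and
$|a_1|=|a_2|$ on $\R$, then $a_1=a_2$.
\end{itemize}

Firstly, let $q\in\cP$. We show that $a=a(\cdot,q)\in\cA$. By \eqref{energy} and
Lemma \ref{series}, it remains to check that $h=h(q)\in\cP$. The identity
$aa_*-1=bb_*$ reads
$$
  h+\tilde h+h*\tilde h=\Phi(q)*\widetilde{\Phi(q)} .
$$
By Theorem \ref{t1} and Titchmarsh's theorem, $\g$ lies in the support of the
right side. Hence $\g\in\supp h$. Further, \eqref{poisson} and \eqref{trace} give
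$y\log|a(iy)|\to\|q\|^2/2>0$. So $a(iy)-1$ does not decay exponentially, and
$0\in\supp h$.

Secondly, we prove surjectivity. Let $a\in\cA$ and $\xi\in\Xi(aa_*-1)$. By
definition, $\xi=\xi(b)$ for some $b\in\cB$ with $bb_*=aa_*-1$. Theorem \ref{t1}
gives $q\in\cP$ with $b(\cdot,q)=b$, and then $a(\cdot,q)=a$ by $(*)$.

Thirdly, we prove injectivity. By Theorem \ref{t1}, it suffices to show that
$B=bb_*$ and $\xi(b)$ determine $b\in\cB$. The zeros of $B$ are those of $b$
together with their conjugates. So $B$ determines $p$ and the sequence
$(|z_n|,\Re z_n)$, and then $\xi_n$ determines $z_n$. By Hadamard's
factorization, two candidates $b_1,b_2$ differ by the exponential of a linear
function. As $|b_1|=|b_2|$ on $\R$, we get $b_2=ce^{2i\tau k}b_1$ with $|c|=1$
and $\tau\in\R$. The supports of $\hat b_1$ and $\hat b_2$ force $\tau=0$, and
the value of $\xi_0$ forces $c=1$.

Finally, let $a\in\cA$. Akhiezer's theorem gives $aa_*-1=\psi\psi_*$, and
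$\psi\in L^2(\R)$ because $|a|^2-1\in L^1(\R)$. By the Paley--Wiener theorem,
$b=e^{i\g k}\psi\in\cF X$. Theorem \ref{t1} gives $q\in X$ with $b(\cdot,q)=b$,
and $a(\cdot,q)=a$ by $(*)$. Thus $h(q)\in\cP$. By the last assertion of Lemma
\ref{series}, $q$ cannot be supported in an interval shorter than $\g$. Hence
$q\in\cP$, $b\in\cB$ and $\xi(b)\in\Xi(aa_*-1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Theorems \ref{t1}, \ref{t2} and $(*)$ show that $q\mapsto r_\pm$ maps $\cP$ onto
$\cR^\pm$. By Wiener's lemma, $1/a=1+\cF g$, where $g\in L^1(\R)$ depends
continuously on $q$. We have $\hat r_-=\Phi(q)+g*\Phi(q)$, and $\hat r_+$ is
obtained by replacing $\Phi(q)$ with $-\widetilde{\Phi(q)}$. Young's inequality
shows that both are continuous in $q$ with values in $L^1\cap L^2$.

Conversely, let $q_n,q\in\cP$, and suppose that $r_n=r_\pm(\cdot,q_n)$ converges
to $r=r_\pm(\cdot,q)$ in $\cR^\pm$. Then $r_n\to r$ uniformly on $\R$ and in
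$L^2(\R)$. Since $|a_n|^{-2}=1-|r_n|^2$ and $\sup_\R|r|<1$, the functions $a_n$
are uniformly bounded on $\R$, and $\log|a_n|\to\log|a|$ in $L^2(\R)$. The
branches of $\log a_n$ and $\log a$ that vanish at infinity are bounded in
$\C_+$ and square integrable on $\R$, so they lie in the Hardy space $H^2$. The
norm of a function in $H^2$ is $\sqrt2$ times that of its real part. Hence
$\log a_n-\log a\to0$ in $L^2(\R)$, and so $a_n-a\to0$ in $L^2(\R)$. It follows
that $r_na_n\to ra$, that is, $b_n\to b$ in $L^2(\R)$. Theorem \ref{t1} gives
$q_n\to q$. Applied to a constant sequence, this proves injectivity. In general,
it proves continuity of the inverse.
\end{proof}

\end{document}
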